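# Horizon-Uniform Epi-Consistency of Convex Stochastic Dynamic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study how the error from approximating the noise distribution of a convex stochastic dynamic program depends on the horizon and the discount factor. For right-hand-side noise, we show that approximations are consistent uniformly in both if and only if the optimal cost per stage stays finite under small perturbations of the noise. No ergodicity or equi-semicontinuity is assumed, and hard constraints, irreversible decisions, and unbounded costs are allowed. A barycentric transport distance bounds the Attouch–Wets distance between the value functions and, for bounded noise, characterizes the worst-case error. This gives minimax sample sizes and near-optimal feasible policies with guarantees independent of the horizon. Uniform consistency extends to problems with random coefficients.

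**Keywords:** stochastic dynamic programming, sample average approximation, epi-convergence, weak optimal transport.

## 1 Introduction

A stochastic dynamic program is seldom solved with its true noise distribution. An empirical or simplified distribution takes its place, and the resulting modelling error recurs in every stage. Whether this error accumulates matters most when the horizon is long and the discount factor is close to one. We show that in convex problems with some room to spare it does not accumulate, and we determine how large it can be.

For an initial state $x^1\in\mathbb R^n$ and independent random vectors $\xi^1,\xi^2,\dots$ with distribution $P$ on $\mathbb R^m$, consider

$$
\operatorname*{minimize}_{y^1,\,y^2,\,\dots}\quad \mathbb E\Big[\sum_{t=1}^{T}\beta^{t-1}\varphi(x^t,x^{t+1},\xi^t)\Big]\quad\text{subject to}\quad x^{t+1}=y^t(x^t,\xi^t). \tag{SOC}
$$

Constraints are expressed by letting $\varphi$ take the value $\infty$. We call $h=(\beta,T)$ a *horizon* if $\beta\in(0,1]$ and $T\in\mathbb N\cup\{\infty\}$, with $(1,\infty)$ excluded. The optimal cost per stage, $v_P^h(x^1)$, is the optimal value divided by $w_T=\sum_{t=1}^T\beta^{t-1}$.

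We ask when $v_Q^h$ is close to $v_P^h$ for all $h$ at once. Two obstacles are apparent. Distinct distributions generate nearly singular laws on long paths, and an irreversible decision turns a rare event into a permanent cost.

Suppose that $\varphi$ is jointly convex, as it is for stochastic linear programs with random right-hand sides and for linear systems with additive noise. Suppose also that the cost per stage from some state $\bar x$ is at most $M$ for all distributions within Wasserstein distance $r$ of $P$. We prove that, whenever $d_p(P,Q)<r$,

$$
\sup_h\, d\!l\big(v_Q^h,v_P^h\big)\le \frac{d_p(P,Q)}{r}
\qquad\text{and}\qquad
\sup_h\,\big|v_Q^h(\bar x)-v_P^h(\bar x)\big|\le \frac{M\,d_p(P,Q)}{r}.
$$

Here $d\!l$ is the Attouch–Wets distance and $d_p$ is a barycentric transport distance no larger than the Wasserstein distance. The hypothesis, which is a Slater condition, is also necessary. For bounded noise, $d_\infty$ equals the worst-case error up to constant factors.

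The number of samples needed for error $\varepsilon$ per stage is therefore independent of $h$ and $n$. It is of order $\varepsilon^{-2}\log m$ when the noise has independent coordinates with mass near the ends of their ranges. It is of order $\varepsilon^{-m}$, up to a logarithm, for general densities bounded above and below on a cube in dimension $m\ge3$. No estimator does better in either case.

Earlier results either fix the horizon or require the system to forget its past. Keehan and Royset [9] establish epi-consistency for fixed $\beta$ under equi-semicontinuity and integrability conditions on the approximating solutions, and point to slow convergence in long-horizon problems. The sample-size estimates of Shapiro [15] involve constants of the cost-to-go functions that can grow with the horizon. Shapiro and Cheng [16] conclude, from a central limit theorem and experiments, that the sample size for a given relative error is insensitive to $\beta$. Chen, Isik, and Milz [2] prove functional limit theorems, again for fixed $\beta$. Bounds uniform in $\beta$, and average-cost results, are available under ergodicity, minorization, or Lipschitz conditions on relative value functions [6, 8, 19], and for particular classes of inventory policies [18]. In our setting the optimal values of two states may differ by order $(1-\beta)^{-1}$. We obtain a nonasymptotic form of the conclusion of [16] for convex problems, and show that it can fail without the Slater condition.

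Several ingredients are classical. Comparing multistage programs by Jensen's inequality underlies the bounds of Frauendorfer [4] and Kuhn [10], and Pflug and Pichler [13] transfer policies by conditional expectation. Mixing with a Slater point is standard in convex sensitivity analysis. Barycentric transport costs are due to Gozlan, Roberto, Samson, and Tetali [7], following Strassen [17] and Marton [11]. Surrounding sample points by small balls is the approach of Bertsimas, Shtern, and Sturt [1]. Our contribution is the horizon-uniform theory: its necessary and sufficient conditions, its exact modulus, and its minimax rates. Unlike [9], we require convexity, and we do not address the computational cost of solving the approximations.

Section 2 collects the distances that we use. Section 3 proves the stability theorem and constructs policies. Section 4 identifies the worst-case error, and Section 5 derives sample sizes. Section 6 allows general dependence of costs and inequality constraints on the noise. Section 7 gives examples, including a linear program for which uniform consistency fails.

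## 2 Preliminaries

Fix a norm $\|\cdot\|$ on $\mathbb R^m$ and $p\in[1,\infty]$. For a random vector $\zeta$, let $\|\zeta\|_p$ be the $L^p$-norm of $\|\zeta\|$. All distributions have finite $p$th moment, which means bounded support when $p=\infty$. We write $P_\nu\Rightarrow P$ for weak convergence. The Wasserstein distance $W_p(Q,P)$ is the infimum of $\|\xi-\eta\|_p$ over couplings of $\xi\sim Q$ and $\eta\sim P$. Its closed balls are

$$
\mathbb B_r(P)=\{\operatorname{law}(\eta+\zeta):\ \eta\sim P,\ \|\zeta\|_p\le r\}.
$$

The *barycentric excess* and *barycentric distance* are

$$
e_p(Q,P)=\inf_{\xi\sim Q,\ \eta\sim P}\big\|\xi-\mathbb E[\eta\mid\xi]\big\|_p,\qquad d_p(P,Q)=\max\{e_p(Q,P),e_p(P,Q)\}.
$$

Since conditional expectation contracts $L^p$, we have $d_p\le W_p$. The gap can be large: two distinct distributions on $\{0,1\}$ have $W_\infty=1$, while $d_\infty$ is small if both are close to uniform.

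The excess satisfies the triangle inequality. Indeed, glue two couplings so that $\xi$ and $\xi''$ are conditionally independent given $\xi'$. Then

$$
\xi-\mathbb E[\xi''\mid\xi]=\big(\xi-\mathbb E[\xi'\mid\xi]\big)+\mathbb E\big[\xi'-\mathbb E[\xi''\mid\xi']\,\big|\,\xi\big].
$$

For lower semicontinuous (lsc) functions $f,g$ on $\mathbb R^n$ with nonempty epigraphs, and a centre $z_{\rm ctr}\in\mathbb R^{n+1}$, the Attouch–Wets distance is

$$
d\!l(f,g)=\int_0^\infty\ \max_{|z-z_{\rm ctr}|\le\rho}\big|\operatorname{dist}(z,\operatorname{epi}f)-\operatorname{dist}(z,\operatorname{epi}g)\big|\,e^{-\rho}\,d\rho,
$$

where $|\cdot|$ and $\operatorname{dist}$ are Euclidean. It metrizes epi-convergence [14, Theorem 7.58].

## 3 Horizon-Uniform Consistency

The following assumption is in force except in Section 6.

**Assumption 1.** *The function $\varphi:\mathbb R^n\times\mathbb R^n\times\mathbb R^m\to[0,\infty]$ is lsc and convex. For each $\tau\in\mathbb R$, the sets $\{y:\varphi(x,y,\xi)\le\tau\}$ are uniformly bounded as $(x,\xi)$ ranges over any bounded set.*

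Let $\mathcal C$ be the set of lsc convex functions from $\mathbb R^n$ to $[0,\infty]$. For a nonempty set $\mathcal U$ of distributions, define

$$
b(f)(x,\xi)=\inf_y\{\varphi(x,y,\xi)+\beta f(y)\},\qquad B_{\mathcal U}(f)(x)=\sup_{Q\in\mathcal U}\mathbb E_Q\big[b(f)(x,\xi)\big].
$$

Put $V^0_{\mathcal U}=0$, $V^{T+1}_{\mathcal U}=B_{\mathcal U}(V^T_{\mathcal U})$, $V^\infty_{\mathcal U}=\sup_TV^T_{\mathcal U}$, and $v^h_{\mathcal U}=V^T_{\mathcal U}/w_T$. We write the subscript $P$ when $\mathcal U=\{P\}$. The *greedy policy* for $V^T_{\mathcal U}$ chooses a minimizer in $b(V^{T-t}_{\mathcal U})(x^t,\xi^t)$ at stage $t$; it is stationary when $T=\infty$.

The first lemma records standard facts.

**Lemma 1.**

1. *Suppose that $f_k,f\in\mathcal C$ satisfy $\liminf f_k(y_k)\ge f(y)$ whenever $y_k\to y$. Then $\liminf b(f_k)(x_k,\xi_k)\ge b(f)(x,\xi)$ whenever $(x_k,\xi_k)\to(x,\xi)$.*
2. *For $f\in\mathcal C$, the function $b(f)$ is lsc and convex, and its infimum is attained by a Borel function of $(x,\xi)$. Moreover, $B_{\mathcal U}(f)\in\mathcal C$.*
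3. *One has $V^T_{\mathcal U}\uparrow V^\infty_{\mathcal U}\in\mathcal C$ and $V^\infty_{\mathcal U}=B_{\mathcal U}(V^\infty_{\mathcal U})$. For each horizon, $V_P^T(x^1)$ is the optimal value of (SOC).*

*Proof.* For item 1, pass to a subsequence along which the lower limit is attained and finite. Near-minimizers $y_k$ are bounded by Assumption 1. Evaluating $\varphi(x,\cdot,\xi)+\beta f$ at a cluster point proves the claim.

Taking $f_k=f$ gives the lower semicontinuity in item 2. Partial minimization preserves convexity, and a Borel minimizer exists by [14, Example 14.31, Theorem 14.37]. Expectations preserve convexity and, by Fatou's lemma, lower semicontinuity. So do suprema.

The sequence $V^T_{\mathcal U}$ increases because $B_{\mathcal U}$ is monotone. An increasing sequence in $\mathcal C$ satisfies the hypothesis of item 1, so $b(V^T_{\mathcal U})\uparrow b(V^\infty_{\mathcal U})$. Monotone convergence gives the fixed-point equation. By induction, every policy costs at least $V^T_P(x^1)$ over $T<\infty$ stages. Iterating the dynamic programming equations and discarding the nonnegative remainder shows that the greedy policy costs at most $V^T_P(x^1)$, also for $T=\infty$. ∎

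The next lemma is the reason that errors do not accumulate. A system driven by one noise can be run as a fixed mixture of systems driven by other noises. Each component pays its share of the cost, and the shares do not change over time.

**Lemma 2.** *Let $\theta\in(0,1)$. Suppose that for every $Q\in\mathcal U$ there are jointly distributed $\xi,\xi_0,\xi_1$ with $\xi\sim Q$, $\operatorname{law}(\xi_i)\in\mathcal U_i$, and*

$$
\xi=\mathbb E\big[(1-\theta)\xi_0+\theta\xi_1\,\big|\,\xi\big].
$$

*Then, for all $h$, $x_0$, and $x_1$,*

$$
v^h_{\mathcal U}\big((1-\theta)x_0+\theta x_1\big)\le(1-\theta)v^h_{\mathcal U_0}(x_0)+\theta v^h_{\mathcal U_1}(x_1).
$$

*Proof.* Suppose that the inequality holds for functions $f,f_0,f_1\in\mathcal C$ in place of the three value functions. Put $x=(1-\theta)x_0+\theta x_1$. Mixing minimizers and using the convexity of $\varphi$ gives

$$
b(f)\big(x,(1-\theta)\xi_0+\theta\xi_1\big)\le(1-\theta)b(f_0)(x_0,\xi_0)+\theta b(f_1)(x_1,\xi_1).
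$$

The function $b(f)(x,\cdot)$ is lsc and convex. By the conditional Jensen inequality, $\mathbb E[b(f)(x,\xi)]$ is at most the expectation of the left-hand side. Taking the supremum over $Q$ yields

$$
B_{\mathcal U}(f)(x)\le(1-\theta)B_{\mathcal U_0}(f_0)(x_0)+\theta B_{\mathcal U_1}(f_1)(x_1).
$$

Induction from the zero function proves the claim for finite $T$, and monotone limits give $T=\infty$. ∎

This leads to the first main result.

**Theorem 1.** *For a distribution $P$ and a state $\bar x$, the following are equivalent.*

1. *For some $r>0$, one has $\sup_hv^h_Q(\bar x)<\infty$ for each $Q\in\mathbb B_r(P)$.*
2. *For some $r>0$ and $M<\infty$, one has $v^h_Q(\bar x)\le M$ for all $h$ and all $Q\in\mathbb B_r(P)$.*
3. *One has $\sup_hv^h_P(\bar x)<\infty$, and $\sup_h|v^h_{P_\nu}(\bar x)-v^h_P(\bar x)|\to0$ whenever $W_p(P_\nu,P)\to0$.*

*If condition 2 holds and $\theta=d_p(P,Q)/r<1$, then for all $h$ and $x$,*

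$$
v^h_Q\big((1-\theta)x+\theta\bar x\big)\le(1-\theta)v^h_P(x)+\theta M, \tag{1}
$$

*and the same inequality holds with $P$ and $Q$ interchanged. Consequently, with $z_{\rm ctr}=(\bar x,M)$,*

$$
\sup_h\big|v^h_Q(\bar x)-v^h_P(\bar x)\big|\le\theta M\qquad\text{and}\qquad\sup_h\,d\!l\big(v^h_Q,v^h_P\big)\le\theta. \tag{2}
$$

*Proof.* Assume condition 2 and fix $\lambda\in(\theta,1)$. Couple $\xi\sim Q$ and $\eta\sim P$ so that $\zeta=\xi-\mathbb E[\eta\mid\xi]$ has $\|\zeta\|_p\le\lambda r$. Then

$$
\xi=\mathbb E\big[(1-\lambda)\eta+\lambda(\eta+\zeta/\lambda)\,\big|\,\xi\big],\qquad\operatorname{law}(\eta+\zeta/\lambda)\in\mathbb B_r(P). \tag{3}
$$

Lemma 2, applied to single distributions, gives (1) with $\lambda$ in place of $\theta$.

For the opposite direction, choose a coupling in which $\zeta=\eta-\mathbb E[\xi\mid\eta]$ has $\|\zeta\|_p\le\lambda r$. Put $\xi_1=\eta+(1-\lambda)\zeta/\lambda$. Its law lies in $\mathbb B_r(P)$, and

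$$
\mathbb E\big[(1-\lambda)\xi+\lambda\xi_1\,\big|\,\eta\big]=(1-\lambda)(\eta-\zeta)+\lambda\eta+(1-\lambda)\zeta=\eta.
$$

Lemma 2 applies again. Letting $\lambda\downarrow\theta$ and using lower semicontinuity proves both inequalities.

Taking $x=\bar x$ gives the first bound in (2) and shows that both epigraphs contain $z_{\rm ctr}$. Let $|z-z_{\rm ctr}|\le\rho$, and let $z'$ be the projection of $z$ on one of the epigraphs. Projection on a convex set is nonexpansive, so $|z'-z_{\rm ctr}|\le\rho$. By (1), the point $(1-\theta)z'+\theta z_{\rm ctr}$ lies in the other epigraph, and it is within $\theta\rho$ of $z'$. The two distances from $z$ thus differ by at most $\theta\rho$. Integrating gives the second bound.

Since $d_p\le W_p$, condition 2 implies condition 3. If condition 1 fails, there are $P_\nu\in\mathbb B_{1/\nu}(P)$ with $\sup_hv^h_{P_\nu}(\bar x)=\infty$, so condition 3 fails as well.

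Finally, assume condition 1. Equip $\Omega=\mathbb R^m\times[0,1]$ with the product of $P$ and Lebesgue measure, and let $\eta$ be the first coordinate. Every member of $\mathbb B_s(P)$ is the law of $\eta+\zeta$ for some $\zeta\in L^p(\Omega;\mathbb R^m)$ with $\|\zeta\|_p\le s$. Define

$$
\Psi(\zeta)=\sup_hv^h_{\operatorname{law}(\eta+\zeta)}(\bar x).
$$

This function is convex by Lemma 2. It is also lsc. Indeed, if $\zeta_k\to\zeta$ almost surely, then Lemma 1, Fatou's lemma, and induction on $T$ give

$$
\liminf V^T_{\operatorname{law}(\eta+\zeta_k)}(x_k)\ge V^T_{\operatorname{law}(\eta+\zeta)}(x)\quad\text{whenever }x_k\to x.
$$

Every sequence converging in $L^p$ has an almost surely convergent subsequence, and suprema preserve lower semicontinuity.

An lsc convex function on a Banach space is continuous on the interior of its domain [3, Chapter I, Corollary 2.5]. Hence $\Psi$ is bounded near zero, which is condition 2. ∎

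Condition 1 holds as soon as each distribution near $P$ admits some policy with finite long-run average cost. This is because the normalized weights $\beta^{t-1}/w_T$ are mixtures of uniform weights on initial segments. The first bound in (2) also passes to upper and lower limits as $\beta\uparrow1$ or $T\to\infty$.

A policy computed for $Q$ may be infeasible under $P$. To obtain policies we use the robust form of the Slater condition, which implies condition 2 because $v_Q^h\le v_{\mathcal U}^h$ for $Q\in\mathcal U$.

**Assumption 2.** *There are $r>0$ and $M<\infty$ such that $v^h_{\mathbb B_r(P)}(\bar x)\le M$ for all $h$.*

**Theorem 2.** *Let Assumption 2 hold and suppose that $d_p(P,Q)<\delta<r/2$. Let $J^h$ be the expected cost per stage, under $P$ and from $\bar x$, of the greedy policy for $V^T_{\mathbb B_\delta(Q)}$. Then, for every horizon,*

$$
v^h_P(\bar x)\le J^h\le v^h_{\mathbb B_\delta(Q)}(\bar x)\le v^h_P(\bar x)+\frac{2\delta M}{r}.
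$$

*In particular, the policy almost surely satisfies the constraints in every stage.*

*Proof.* The first inequality is the optimality of $v_P^h$.

Couple $\eta\sim P$ and $\xi\sim Q$ so that $\zeta=\eta-\mathbb E[\xi\mid\eta]$ has $\|\zeta\|_p\le\delta$. Then $\eta=\mathbb E[\xi+\zeta\mid\eta]$ and $\operatorname{law}(\xi+\zeta)\in\mathbb B_\delta(Q)$. Jensen's inequality gives

$$
B_P(f)\le B_{\mathbb B_\delta(Q)}(f)\qquad\forall f\in\mathcal C. \tag{4}
$$

Thus, under $P$, the expected stage cost plus the discounted robust value of the next state is at most the robust value of the current state. Iterating and discarding the nonnegative remainder proves the second inequality.

By the triangle inequality, every $R\in\mathbb B_\delta(Q)$ has $e_p(R,P)<2\delta$. It therefore has a representation (3) with $\lambda=2\delta/r$. Lemma 2, with $\mathcal U=\mathbb B_\delta(Q)$, $\mathcal U_0=\{P\}$, and $\mathcal U_1=\mathbb B_r(P)$, proves the third inequality. Finite cost implies almost sure feasibility. ∎

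When $p=\infty$ and $Q$ is discrete, the equations defining this policy are

$$
V^{T+1}(x)=\mathbb E_Q\Big[\sup_{\|u\|\le\delta}b(V^T)(x,\xi+u)\Big].
$$

The radius $\delta$ need only exceed $d_\infty(P,Q)$, so the ambiguity set need not contain $P$.

## 4 The Exact Modulus of Approximation

In this section $p=\infty$, and distributions are supported on a compact convex set $\Xi$ of diameter $D$. Fix $r>0$.

Let $\mathcal F$ be the class of programs $(\varphi,\bar x)$, in any state dimension, that satisfy Assumption 1 and have a set $S\ni\bar x$ with the following property:

> For every $x\in S$ and every $\xi$ within distance $r$ of $\Xi$, there is $y\in S$ with $\varphi(x,y,\xi)\le1$.

By induction on $T$, these programs satisfy Assumption 2 with $M=1$ for every $P$ on $\Xi$. The worst-case error over the class is

$$
\Delta(P,Q)=\sup_{(\varphi,\bar x)\in\mathcal F}\ \sup_h\ \big|v^h_P(\bar x)-v^h_Q(\bar x)\big|.
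$$

For a convex $f:\mathbb R^m\to\mathbb R$, put $f^\delta(\xi)=\min_{\|u\|\le\delta}f(\xi+u)$. This function is convex, and

$$
f(\xi)\ge\max_{\|u\|\le\delta}f^\delta(\xi+u). \tag{5}
$$

We need the following instance of the duality in [17, 7], and include its proof.

**Lemma 3.** *If $e_\infty(Q,P)>\delta\ge0$, there is a convex $f:\mathbb R^m\to\mathbb R$ with $\mathbb E_Q[f^\delta]>\mathbb E_P[f]$.*

*Proof.* Let $\Gamma$ be the set of laws of $(\xi,\eta)$ on $\Xi\times\Xi$ with $\xi\sim Q$ and $\|\xi-\mathbb E[\eta\mid\xi]\|\le\delta$ almost surely. The last condition is equivalent to

$$
\mathbb E\langle a(\xi),\eta-\xi\rangle\le\delta\,\mathbb E\|a(\xi)\|_*\quad\text{for all continuous }a:\Xi\to\mathbb R^m,
$$

where $\|\cdot\|_*$ is the dual norm. Hence $\Gamma$ is nonempty, convex, and weakly compact. Its set of second marginals does not contain $P$. By separation, there is a continuous $g$ on $\Xi$ with $\mathbb E_P[g]<\inf_\Gamma\mathbb E[g(\eta)]$.

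Let $\hat g(z)$ be the least expectation of $g$ over distributions on $\Xi$ with mean $z$, and let $\hat g=\infty$ off $\Xi$. Then $\hat g$ is lsc and convex, and $\hat g\le g$ on $\Xi$. For each $\xi$, measurably select a minimizer of the expectation of $g$ over the compact set of distributions with mean within $\delta$ of $\xi$. This defines a member of $\Gamma$, so $\mathbb E_P[\hat g]<\mathbb E_Q[\hat g^\delta]$.

Take finite maxima $f_k$ of affine functions with $f_k\uparrow\hat g$. Compactness of the ball gives $f_k^\delta\uparrow\hat g^\delta$. By monotone convergence, $f=f_k$ works for large $k$. ∎

The gap in Lemma 3 may be tiny. A long horizon amplifies it: we let the gap accumulate in a buffer whose overflow can be prevented only by an irreversible investment.

**Lemma 4.** *Let $f_1,\dots,f_J:\mathbb R^m\to\mathbb R$ be convex, and suppose that*

$$
\mathbb E_P[f_j]<c_j<\mathbb E_{Q_j}[f_j^\delta],\qquad j=1,\dots,J.
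$$

*For every $\varepsilon>0$, there are a program in $\mathcal F$ with $n=J+1$ and a horizon $h=(\beta,\infty)$ such that*

$$
v^h_P(\bar x)\le\varepsilon\qquad\text{and}\qquad v^h_{Q_j}(\bar x)\ge\frac{\delta}{D+r}-\varepsilon\quad\forall j.
$$

*Proof.* For $L>1$, let $S=[0,L]^J\times[0,1]$, $\bar x=0$, and $\beta=1-L^{-2}$. A transition from $(s,a)\in S$ to $(s',a')\in S$ is feasible if $a'\ge a$ and there is $u$ with

$$
\|u\|\le(D+r)a',\qquad s'_j\ge s_j+f_j(\xi+u)-c_j\quad\forall j.
$$

Its cost is $a'$. Assumption 1 holds. The mean $\mu\in\Xi$ of $P$ satisfies $f_j(\mu)<c_j$ for all $j$. Hence $a'=1$, $u=\mu-\xi$, and $s'=s$ are feasible whenever $\xi$ is within $r$ of $\Xi$, and the program belongs to $\mathcal F$.

Under $P$, use $a'=0$, $u=0$, and $s_j'=(s_j+f_j(\xi)-c_j)_+$ until this would take some $s_j'$ above $L$. From then on use $a'=1$. Choose $\lambda>0$ such that $\mathbb E_P\exp(\lambda(f_j-c_j))\le1$ for all $j$.

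At any fixed time, the uncapped recursion for $s_j$ is a maximum of partial sums. By Doob's maximal inequality it exceeds $L$ with probability at most $e^{-\lambda L}$. Therefore

$$
v_P^h(\bar x)\le(1-\beta)\sum_{t\ge1}\beta^{t-1}Jt\,e^{-\lambda L}=JL^2e^{-\lambda L}\to0\quad\text{as }L\to\infty.
$$

Under $Q_j$, put $\gamma=\mathbb E_{Q_j}[f_j^\delta]-c_j>0$ and $\tau=\lceil2L/\gamma\rceil$. Suppose that a feasible trajectory has $a\le\delta/(D+r)$ after stage $\tau$. Then every $u$ used so far has norm at most $\delta$, so

$$
\sum_{t=1}^\tau\big(f_j^\delta(\xi^t)-c_j\big)\le L.
$$

By the law of large numbers, this event has probability $\pi_L\to0$. Outside it, every policy pays at least $\delta/(D+r)$ in every stage from $\tau$ on. Thus

$$
v^h_{Q_j}(\bar x)\ge(1-\pi_L)\,\beta^{\tau-1}\frac{\delta}{D+r}.
$$

Since $\beta^{\tau-1}\to1$, a sufficiently large $L$ proves the lemma. ∎

The second main result identifies both the size and the topology of the error.

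**Theorem 3.** *For all distributions $P$ and $Q$ on $\Xi$,*

$$
\frac{d_\infty(P,Q)}{D+r}\le\Delta(P,Q)\le\frac{d_\infty(P,Q)}{r}.
$$

*The lower bound already holds for discounted infinite-horizon programs with two state variables. Moreover, for distributions $P_\nu$ and $P$ on $\Xi$, the following are equivalent.*

1. *For each program in $\mathcal F$, one has $\sup_h|v^h_{P_\nu}(\bar x)-v^h_P(\bar x)|\to0$.*
2. *One has $P_\nu\Rightarrow P$, and $\operatorname{conv}\operatorname{supp}P_\nu\to\operatorname{conv}\operatorname{supp}P$ in the Hausdorff distance.*
3. *One has $d_\infty(P_\nu,P)\to0$.*

*Proof.* The upper bound is (2) when $d_\infty(P,Q)<r$, and is trivial otherwise because the values lie in $[0,1]$. For the lower bound, apply Lemma 3 with any $\delta<e_\infty(Q,P)$, then Lemma 4 with $J=1$, and interchange $P$ and $Q$. The upper bound also shows that condition 3 implies condition 1.

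*Condition 1 implies condition 2.* Let $\varphi(x,y,\xi)$ be a small positive multiple of $e^{\langle a,\xi\rangle}$ when $y=0$, and $\infty$ otherwise. This program is in $\mathcal F$, so $\mathbb E_{P_\nu}[e^{\langle a,\xi\rangle}]\to\mathbb E_P[e^{\langle a,\xi\rangle}]$ for all $a$. By the Stone–Weierstrass theorem, $P_\nu\Rightarrow P$.

Next let $\ell$ be affine, with values in $[0,1]$ within distance $r$ of $\Xi$. Let $\bar x=0$, and let $\varphi(x,y,\xi)=y$ if $\max\{0,x,\ell(\xi)\}\le y\le1$, and $\infty$ otherwise. The optimal state is the running maximum of $\ell(\xi^t)$, so

$$
v_Q^{(1,T)}(0)\to\max_{\operatorname{supp}Q}\ell\quad\text{as }T\to\infty.
$$

Hence the support functions of the convex hulls converge pointwise. They are equi-Lipschitz, so they converge uniformly on the unit sphere, which is Hausdorff convergence.

*Condition 2 implies condition 3.* Let $(Q_\nu,R_\nu)$ be either $(P_\nu,P)$ or $(P,P_\nu)$, and suppose that $e_\infty(Q_\nu,R_\nu)>\delta>0$ along a subsequence. Lemma 3 and (5) give convex functions $g_\nu$ with

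$$
\mathbb E_{Q_\nu}[g_\nu]>\mathbb E_{R_\nu}\Big[\max_{\|u\|\le\delta}g_\nu(\xi+u)\Big]. \tag{6}
$$

Put $\varepsilon=\delta/3$, and let $K_s$ be the closed $s$-neighbourhood of $\operatorname{conv}\operatorname{supp}P$. For large $\nu$, both supports lie in $K_{\varepsilon/2}$. By (6), $g_\nu$ is not constant on $K_\varepsilon$. Normalize it to have minimum $0$ and maximum $1$ there. It is then $(2/\varepsilon)$-Lipschitz on $K_{\varepsilon/2}$. Since $W_1(Q_\nu,R_\nu)\to0$,

$$
\mathbb E_{Q_\nu}[g_\nu]-\mathbb E_{R_\nu}[g_\nu]\to0. \tag{7}
$$

By convexity, the maximum over $K_\varepsilon$ is attained at a point $z$ within $\varepsilon$ of some $a_\nu\in\operatorname{supp}P$. Let $z_0$ be a minimizer over $K_\varepsilon$, and put $\lambda=\varepsilon/(D+2\varepsilon)$. The point $z'=z+\lambda(z-z_0)$ satisfies $\|z'-z\|\le\varepsilon$ and $g_\nu(z')\ge1+\lambda$.

If $\|\xi-a_\nu\|\le\varepsilon$, then $g_\nu(\xi)\le1$ and $\|z'-\xi\|\le\delta$. The maximum in (6) therefore exceeds $g_\nu(\xi)$ by at least $\lambda$ on this ball, and it is at least $g_\nu(\xi)$ everywhere.

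Cover $\operatorname{supp}P$ by finitely many open balls of radius $\varepsilon/2$ centred in $\operatorname{supp}P$. Weak convergence shows that, for some $\omega>0$ and all large $\nu$, each of them has $R_\nu$-mass at least $\omega$. One of them lies in the $\varepsilon$-ball about $a_\nu$. By (6), the difference in (7) exceeds $\lambda\omega$, a contradiction. ∎

**Corollary 1.** *Let $p\in[1,\infty]$, suppose that the equivalent conditions of Theorem 1 hold, and let $P_\nu$ be the empirical distribution of $\nu$ independent samples from $P$. Then, almost surely,*

$$
\sup_h\big|v^h_{P_\nu}(\bar x)-v^h_P(\bar x)\big|\to0\qquad\text{and}\qquad\sup_h\,d\!l\big(v^h_{P_\nu},v^h_P\big)\to0.
$$

*Proof.* If $p<\infty$, weak convergence and convergence of $p$th moments give $W_p(P_\nu,P)\to0$ almost surely. If $p=\infty$, the samples lie in $\operatorname{supp}P$ and become dense in it, so Theorem 3 gives $d_\infty(P_\nu,P)\to0$. Now apply (2). ∎

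The distribution may be singular, and its support may have holes. In such cases $W_\infty(P_\nu,P)$ need not tend to zero.

## 5 Sample Complexity

Let $p=\infty$ and $\Xi=[0,1]^m$ with the maximum norm, so that $D=1$. By Theorem 3, some assumption on the extremes of the support is needed for any rate. For $\kappa\in(0,1/2]$, we call a distribution on $[0,1]$ *$\kappa$-regular* if it gives mass at least $\kappa t$ to each of $[0,t]$ and $[1-t,1]$ for all $t\in[0,1]$. Atoms and gaps are permitted.

**Lemma 5.** *Let $P$ and $Q$ be distributions on $[0,1]$ whose distribution functions differ by at most $\gamma$. If $P$ is $\kappa$-regular, then $d_\infty(P,Q)\le3\gamma/\kappa$.*

*Proof.* Let $q$ and $\tilde q$ be the quantile functions of $P$ and $Q$. Extend $q$ by $0$ on $(-\infty,0]$ and by $1$ on $(1,\infty)$. Regularity gives $q(u)\le u/\kappa$ for $u\ge0$ and $1-q(u)\le(1-u)/\kappa$ for $u\le1$. Both $q(u)$ and $\tilde q(u)$ lie between $q(u-\gamma)$ and $q(u+\gamma)$. Thus, for $s\in(0,1]$,

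$$
\int_0^s|q-\tilde q|\,du\le\int_0^s\big(q(u+\gamma)-q(u-\gamma)\big)\,du\le\min\{s,2\gamma\}\,q(s+\gamma)\le\frac{3\gamma}{\kappa}\,s.
$$

The same estimate holds on $[1-s,1]$, with $1-q(1-s-\gamma)$ in place of $q(s+\gamma)$.

Put $\delta=3\gamma/\kappa$, let $f$ be convex, and let $k(u)$ be the right derivative of $f^\delta$ at $\tilde q(u)$. By (5) and the subgradient inequality,

$$
f(q(u))\ge f^\delta(\tilde q(u))+|k(u)|\big(\delta-|q(u)-\tilde q(u)|\big).
$$

Since $k$ is nondecreasing, $|k|$ is a nonnegative mixture of indicators of intervals that start at $0$ or end at $1$. The last term therefore has nonnegative integral over $[0,1]$, and $\mathbb E_P[f]\ge\mathbb E_Q[f^\delta]$.

Lemma 3 gives $e_\infty(Q,P)\le\delta$. The preceding paragraph applies equally with $q$ and $\tilde q$ interchanged, which bounds $e_\infty(P,Q)$. ∎

Let $\mathcal P_{\rm ind}$ be the family of products of $m$ distributions that are $\kappa$-regular. Let $\mathcal P_{\rm den}$ be the family of distributions on $\Xi$ with a density between $1/2$ and $2$. For the second family we use a theorem of García Trillos and Slepčev [5, Theorem 1.1]. It implies that, for $m\ge3$ and $P\in\mathcal P_{\rm den}$, the empirical distribution satisfies $W_\infty(P_\nu,P)\le C_m(\log\nu/\nu)^{1/m}$ with probability $1-O(\nu^{-2})$.

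**Theorem 4.** *Suppose that $\nu$ independent samples are drawn from $P$.*

1. *Let $P\in\mathcal P_{\rm ind}$, and let $\hat P_\nu$ be the product of the empirical marginals. With probability at least $1-\alpha$,*
$$
r\,\Delta(P,\hat P_\nu)\le d_\infty(P,\hat P_\nu)\le\frac3\kappa\sqrt{\frac{\log(2m/\alpha)}{2\nu}}.
$$
2. *Let $m\ge3$ and $P\in\mathcal P_{\rm den}$. With probability $1-O(\nu^{-2})$,*
$$
r\,\Delta(P,P_\nu)\le d_\infty(P,P_\nu)\le C_m\Big(\frac{\log\nu}{\nu}\Big)^{1/m}.
$$
3. *For each of these families and each $\nu$, there are a program in $\mathcal F$ and a horizon $h=(\beta,\infty)$ with the following property. Every estimator of $v^h_P(\bar x)$ has error at least $\varepsilon$, with probability at least $1/4$, for some $P$ in the family. Here, respectively,*
$$
\varepsilon=\frac{1}{32(1+r)}\min\Big\{\frac12,\sqrt{\frac{\log(1+m)}{\nu}}\Big\}\qquad\text{and}\qquad\varepsilon=\frac{\nu^{-1/m}}{16m(m+1)(1+r)}.
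$$

*Proof.* By the Dvoretzky–Kiefer–Wolfowitz inequality [12], an empirical distribution function has uniform error greater than $\gamma$ with probability at most $2e^{-2\nu\gamma^2}$. A union bound and Lemma 5 give the estimate in item 1 for all $m$ marginals. Couple the coordinates independently. Then $\mathbb E[\eta_j\mid\xi]=\mathbb E[\eta_j\mid\xi_j]$, so the same estimate holds for the products in the maximum norm. Theorem 3 completes item 1. Item 2 follows from Theorem 3, the inequality $d_\infty\le W_\infty$, and [5].

For item 3, let $P$ be uniform on $\Xi$. We construct $Q_1,\dots,Q_J$ in the family that satisfy the hypothesis of Lemma 4 with $\delta=4(1+r)\varepsilon$. We also arrange that $P^{\otimes\nu}$ and $J^{-1}\sum_jQ_j^{\otimes\nu}$ are within $1/2$ in total variation.

Lemma 4 then gives a program with value at most $\varepsilon$ under $P$ and at least $3\varepsilon$ under every $Q_j$. Comparing an estimator with $2\varepsilon$ defines a test between $P^{\otimes\nu}$ and the mixture. The two error probabilities of this test sum to at least $1/2$, which proves the claim.

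For $\mathcal P_{\rm ind}$, put $J=m$ and $a=\min\{1/2,\sqrt{\log(1+m)/\nu}\}$. Let $Q_j$ have density $1+a\operatorname{sign}(\xi_j-1/2)$. Its $j$th coordinate has mean $1/2+a/4$. The hypothesis of Lemma 4 holds with

$$
f_j(\xi)=\xi_j,\qquad\delta=a/8,\qquad c_j=1/2+a/16.
$$

Under $P^{\otimes\nu}$, the $m$ likelihood ratios are independent, with mean $1$ and second moment $(1+a^2)^\nu\le1+m$. Their average has variance at most $1$, so the total variation distance is at most $1/2$.

For $\mathcal P_{\rm den}$, put $J=1$, $t=\nu^{-1/m}$, and $A=\{\xi\in\Xi:\sum_i\xi_i\le t\}$. The volume of $A$ is $1/(\nu\,m!)$. Let $Q_1$ have density $3/2$ on $A$ and constant density elsewhere. It belongs to $\mathcal P_{\rm den}$, and the total variation distance between the $\nu$-fold products is at most $1/(2\,m!)$. With $f(\xi)=(t-\sum_i\xi_i)_+$ and $\delta=t/(4m(m+1))$,

$$
\mathbb E_{Q_1}[f^\delta]=\frac32\,\frac{(t-m\delta)^{m+1}}{(m+1)!}\ge\frac98\,\frac{t^{m+1}}{(m+1)!}>\mathbb E_P[f].
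$$

Any $c_1$ strictly between the two expectations completes the construction. ∎

For fixed $r$ and $\kappa$, the first rate is optimal in both $\nu$ and $m$. The second is optimal in $\nu$ up to a logarithmic factor. Each upper bound holds for all programs and horizons on a single event, and Theorem 2 converts it into a guarantee for policies.

Taking the product of the marginals matters. If $P$ is uniform, Hoeffding's inequality shows that, with probability at least $1-\nu e^{-m/8}$, every sample has coordinate average at most $3/4$. On that event $d_\infty(P,P_\nu)\ge1/4$. The ordinary sample average approximation therefore needs exponentially many samples in $m$, whereas the product approximation needs logarithmically many.

## 6 Random Coefficients

We now drop convexity in the noise. Let $G\subset\mathbb R^n\times\mathbb R^n$ be compact and convex, let $\Xi$ be compact, and let $M>0$. Let $\ell:G\times\Xi\to[0,M]$ and $g:G\times\Xi\to\mathbb R$ be continuous, and convex in $(x,y)$. Put

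$$
\varphi(x,y,\xi)=\begin{cases}\ell(x,y,\xi)&\text{if }(x,y)\in G\text{ and }g(x,y,\xi)\le0,\\ \infty&\text{otherwise.}\end{cases}
$$

Several inequalities are covered by taking their maximum, and deterministic equations may be included in $G$. Lemma 1 remains valid for $\xi\in\Xi$, except for convexity in $\xi$.

**Assumption 3.** *There are $r>0$ and a set $S\ni\bar x$ such that, for all $z\in S$ and $\xi\in\Xi$, some $z'\in S$ satisfies $(z,z')\in G$ and $g(z,z',\xi)\le-r$.*

Define a continuous pseudometric on $\Xi$ by

$$
\sigma(\xi,\eta)=\max_{(x,y)\in G}\max\Big\{\frac{|g(x,y,\xi)-g(x,y,\eta)|}{r},\ \frac{|\ell(x,y,\xi)-\ell(x,y,\eta)|}{M}\Big\}.
$$

Following Marton [11], consider the infimum of $\operatorname{ess\,sup}\mathbb E[\sigma(\xi,\eta)\mid\xi]$ over couplings of $\xi\sim Q$ and $\eta\sim P$. Let $\theta(P,Q)$ be the larger of this number and its counterpart with $P$ and $Q$ interchanged.

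**Theorem 5.** *Let Assumption 3 hold. If $\theta=\theta(P,Q)<1$, then (1) and (2) hold with $2M$ in place of $M$. For every $P$ on $\Xi$, the empirical distributions satisfy $\theta(P,P_\nu)\to0$ almost surely. Hence the sample average approximation is epi-consistent uniformly in the horizon.*

*Proof.* Fix $\lambda\in(\theta,1)$ and a coupling with $\mathbb E[\sigma(\xi,\eta)\mid\xi]\le\lambda$. We show by induction on $T$ that

$$
V^T_Q\big((1-\lambda)x+\lambda z\big)\le(1-\lambda)V^T_P(x)+2\lambda Mw_T\qquad\forall x\in\mathbb R^n,\ z\in S, \tag{8}
$$

where $w_0=0$. Assume (8) for $T$, and let $V_P^{T+1}(x)<\infty$. Let $y(\eta)$ be a Borel minimizer in $b(V^T_P)(x,\eta)$, and put $\bar y=\mathbb E[y(\eta)\mid\xi]$. Almost surely $(x,\bar y)\in G$, and Jensen's inequality gives

$$
g(x,\bar y,\xi)\le\lambda r,\qquad
\ell(x,\bar y,\xi)+\beta V_P^T(\bar y)\le\mathbb E\big[b(V^T_P)(x,\eta)\,\big|\,\xi\big]+\lambda M.
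$$

Take $z'$ from Assumption 3. The transition from $(1-\lambda)x+\lambda z$ to $(1-\lambda)\bar y+\lambda z'$ is feasible, since its value of $g$ is at most $(1-\lambda)\lambda r-\lambda r\le0$. Convexity of $\ell$ and (8) give

$$
b(V^T_Q)\big((1-\lambda)x+\lambda z,\xi\big)\le(1-\lambda)\,\mathbb E\big[b(V^T_P)(x,\eta)\,\big|\,\xi\big]+2\lambda M(1+\beta w_T).
$$

Taking expectations proves (8) for $T+1$. Monotone limits and $\lambda\downarrow\theta$ give (1) with $2M$. The argument is symmetric in $P$ and $Q$, and Assumption 3 bounds both values at $\bar x$ by $M$. Thus (2) follows as in Theorem 1.

For the last claim, partition $\Xi$ into finitely many Borel cells $A_i$ of $\sigma$-diameter at most $\varepsilon$. Almost surely, null cells receive no samples and

$$
\gamma_\nu=\max_{i:\,P(A_i)>0}\big|P_\nu(A_i)/P(A_i)-1\big|\to0.
$$

Couple the cell indices maximally, and draw the two points independently within their cells. Given either point, the other lies in a different cell with probability at most $\gamma_\nu$. Hence $\theta(P,P_\nu)\le\varepsilon+\gamma_\nu\max\sigma$. Letting $\nu\to\infty$ and then $\varepsilon\downarrow0$ along a sequence proves the claim. ∎

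## 7 Examples

We first verify the Slater condition for linear systems. We then show what can happen without it, and finally treat noise with an estimated autoregressive structure.

### 7.1 Linear Systems With Hard Constraints or Unbounded Costs

Consider the dynamics $z'=Az+Cu+\xi$, where the control $u$ is chosen before $\xi$ is observed. Take the state $x=(z,u)$. For $y=(z',u')$, let $\varphi(x,y,\xi)=\ell(y)$ when the dynamics hold, and $\infty$ otherwise. Here $\ell\ge0$ is lsc and convex, and is level-bounded in the control locally uniformly in $z'$. Assumption 1 then holds.

Suppose first that $P$ has bounded support, and that $\ell$ is at most $M$ on a constraint set and infinite outside it. Suppose that the constraint set contains a set $S\ni\bar x$ which can be kept invariant against all disturbances within $r$ of $\operatorname{supp}P$. Then Assumption 2 holds with $p=\infty$. Theorem 2 gives a stationary policy that almost surely never violates the constraints, with an excess cost per stage bounded independently of $\beta$.

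Suppose instead that $p<\infty$, that $\ell(z,u)\le c(1+|z|^p+|u|^p)$, and that $A+CK$ has spectral radius less than one for some $K$. Choose a norm $|\cdot|_K$ in which this matrix has norm at most $\lambda\in(0,1)$. Under the feedback $u=Kz$,

$$
|z'|_K^p\le\lambda|z|_K^p+(1-\lambda)^{1-p}|\xi|_K^p.
$$

For a large enough multiple $U(z)$ of $|z|_K^p$, it follows that

$$
\ell(z',Kz')+U(z')\le U(z)+c'(1+\|\xi\|^p).
$$

The last term has expectation at most some $M_0$ throughout $\mathbb B_r(P)$. Induction gives $V^T_{\mathbb B_r(P)}(z,Kz)\le U(z)+M_0w_T$. Thus Assumption 2 holds at $\bar x=(z,Kz)$ for every $r$, although the states, noise, and costs may all be unbounded.

### 7.2 Failure Without a Slater Condition

Let $x,y\in[0,1]^2$ and $\bar x=(1/2,1/2)$. Consider the stochastic linear program with stage cost $1-(y_1+y_2)/2$ and constraints

$$
\frac{y_1+y_2}{2}\le x_1+1-\xi,\qquad\frac{y_1+y_2}{2}\le x_2+\xi.
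$$

For $\xi\in\{0,1\}$ this describes betting on a coin at even odds. The components of the state are the payoffs after $\xi=1$ and $\xi=0$, and their average is the current wealth. Costs are bounded, and a feasible decision exists for all $\xi\in[0,1]$.

If $P$ is the fair coin, wealth is a supermartingale under every policy. Not betting is therefore optimal, and $v_P^h(\bar x)=1/2$ for every $h$.

Let $Q$ be any biased coin. For odd $N$, let $E_N$ be the event that the likelier side is the majority among $\xi^2,\dots,\xi^{N+1}$. The process $P(E_N\mid\xi^1,\dots,\xi^t)$ starts at $1/2$ and is a feasible wealth process: at each stage, choose as payoffs its two possible next values. After stage $N+1$, the stage cost is zero on $E_N$. Hence

$$
\limsup_{\beta\uparrow1}v_Q^{(\beta,\infty)}(\bar x)\le1-Q(E_N)\to0\quad\text{as }N\to\infty.
$$

The empirical coin is biased whenever $\nu$ is odd. Consequently,

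$$
\sup_h\big|v^h_{P_\nu}(\bar x)-v^h_P(\bar x)\big|=\tfrac12\quad\text{for every odd }\nu\text{ and every sample}.
$$

Convexity, compactness, and relatively complete recourse on $[0,1]$ therefore do not suffice. Here the Slater condition fails because outcomes slightly outside $[0,1]$ drain wealth until the problem becomes infeasible.

### 7.3 Autoregressive Noise With Estimated Coefficients

Let $p=\infty$ and $\varphi(x,y,\xi)=\psi(x,y,Ax+\xi)$. Here $\psi$ satisfies Assumption 1 and is infinite unless $x$ lies in a bounded set $X$. This covers autoregressive inflows or demands whose past values are included in the state. Let Assumption 2 hold, and let $\hat A$ be an estimate with $\|(\hat A-A)x\|\le\delta'$ on $X$.

Suppose that the pairs $(x^i,Ax^i+\xi^i)$, with $x^i\in X$, are observed along one trajectory. Let $Q$ be the empirical distribution of the residuals computed with $\hat A$. Then $W_\infty(Q,P_\nu)\le\delta'$, so $d_\infty(P,Q)<\delta$ for any $\delta>d_\infty(P,P_\nu)+\delta'$. The operator

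$$
\hat B(f)(x)=\mathbb E_Q\Big[\sup_{\|u\|\le\delta+\delta'}\ \inf_y\big\{\psi(x,y,\hat Ax+\xi+u)+\beta f(y)\big\}\Big]
$$

uses only estimated quantities and satisfies

$$
B_{\mathbb B_\delta(Q)}\le\hat B\le B_{\mathbb B_{\delta+2\delta'}(Q)}.
$$

By (4) and the left inequality, the greedy policy for the value function of $\hat B$ has true cost at most that value function. By the right inequality and Theorem 2, its excess cost per stage is at most $2(\delta+2\delta')M/r$, provided that $\delta+2\delta'<r/2$. This holds for every horizon, and the policy is almost surely feasible in every stage.
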